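\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{defin*}{Definition}
\newtheorem{defin}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\title{A Gromoll--Meyer theorem for spacetimes without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a globally hyperbolic spacetime with compact Cauchy surface $S$, which expands along one Cauchy surface and contracts along a later one, contains a closed spacelike geodesic. It contains infinitely many if the free loop space of $S$ has unbounded Betti numbers, or if $S$ is a three-manifold with infinite fundamental group. No Killing field and no nondegeneracy are assumed. The same conclusions hold for a $C^\infty$-generic time-periodic spacetime, with no condition on the expansion.
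\end{abstract}

\maketitle

\section{Introduction}

Every closed Riemannian manifold has a closed geodesic, by the theorem of Lyusternik and Fet (see \cite{Kli}). Gromoll and Meyer \cite{GM2} showed that a simply connected one has infinitely many when the Betti numbers of its free loop space are unbounded. Vigu\'e-Poirrier and Sullivan \cite{VS} verified this condition whenever the rational cohomology algebra needs at least two generators. Infinitude on spheres and on the other compact rank one symmetric spaces, where the condition fails, is the subject of the recent preprints \cite{OAI,CDZ}.

In Lorentzian geometry even existence can fail: there are compact Lorentzian manifolds with no closed geodesic \cite{ABZ} (see also \cite{AC}). Closed timelike geodesics can be found by maximizing length \cite{Tip,Gal}, and closed surfaces have been treated by Suhr \cite{Suh}. In higher dimensions spacelike geodesics have no extremal property, and they have to be sought as saddle points of the action, of infinite index and coindex. Masiello \cite{Mas} found one in standard stationary spacetimes with compact slices. Antonacci and Sampalmieri \cite{AS} found one in a class of product manifolds with a metric of splitting type. Biliotti, Mercuri and Piccione \cite{BMP} proved the Gromoll--Meyer theorem for globally hyperbolic \emph{stationary} spacetimes with compact Cauchy surface (see also \cite{JLP}), and they asked for multiplicity results in more general classes of Lorentzian manifolds.

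The method of \cite{BMP} rests on the Killing field. Its conservation law defines a natural constraint, on which the action is bounded below and has finite Morse indices. An arbitrarily small perturbation of the metric destroys this constraint. As far as we know, no analogue of the Gromoll--Meyer theorem has been available without such a symmetry. In this paper we prove one, for the class of closed universes that expand and then recollapse.

\begin{defin*}
Two closed geodesics are \emph{geometrically distinct} if their images differ. A spacelike hypersurface with future unit normal $\nu$ is \emph{expanding} (\emph{contracting}) if the form $g(\nabla_v\nu,w)$ on its tangent spaces is positive (negative) definite. A closed connected manifold $S$ is \emph{rich} if some finite cover $S'$ has one of the following properties:
\begin{itemize}
\item[(a)] the free loop space $\Lambda S'$ satisfies $\limsup_{d\to\infty}\dim H_d(\Lambda S';\Bbbk)=\infty$ for some field $\Bbbk$, infinite dimensions being allowed;
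\item[(b)] $\pi_1(S')$ is not the union of the conjugates of finitely many cyclic subgroups.
\end{itemize}
\end{defin*}

Condition (a) is the hypothesis of Gromoll and Meyer. Every closed manifold of dimension two or three with infinite fundamental group is rich (Lemma~\ref{lem:rich}). Our main result is the following.

\begin{thmA}
Let $(M,g)$ be a globally hyperbolic spacetime with compact connected Cauchy surface $S$, $\dim S\ge2$. Assume that $M$ contains an expanding Cauchy surface $S_-$, and a contracting Cauchy surface $S_+$ in the chronological future of $S_-$. Then the region between $S_-$ and $S_+$ contains a closed spacelike geodesic, and it contains one in every nontrivial free homotopy class. If $S$ is rich, it contains infinitely many geometrically distinct closed spacelike geodesics.
\end{thmA}

Nothing is assumed on the metric between the two surfaces, and the conditions along them are $C^1$-open. The theorem applies, for instance, to every $C^1$-small perturbation of a spatially closed recollapsing Robertson--Walker spacetime. It contains the Riemannian theorems of Lyusternik--Fet and Gromoll--Meyer, since the closed geodesics of $\cos^2t\cdot h-\dd t^2$, $|t|<\pi/2$, are those of $(S,h)$ at $t=0$.

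The method also applies to time-periodic spacetimes, that is, to certain compact Lorentzian manifolds. Let $\cG$ be the space of Lorentzian metrics on $S\times\R/\Z$ for which the slices $S\times\{t\}$ are spacelike and $\partial_t$ is timelike, with the $C^\infty$ topology. It is an open set of metrics, and it contains the quotients by a time translation of the spacetimes studied in \cite{BMP}.

\begin{thmB}
Let $S$ be a closed connected manifold, $\dim S\ge2$.
\begin{enumerate}
\item The metrics in an open dense subset of $\cG$ have a closed spacelike geodesic. If $S$ is rich, the metrics in a residual subset of $\cG$ have infinitely many geometrically distinct ones.
\item Every $g\in\cG$ for which $\partial_t$ is a conformal Killing field has a closed spacelike geodesic, and has infinitely many geometrically distinct ones if $S$ is rich.
\end{enumerate}
\end{thmB}

We do not obtain infinitely many closed geodesics when $S$ is a sphere; see Remark~\ref{rem:open}.

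Let us describe the proof. We replace loops by polygons with $k$ geodesic edges. The sublevels of the action are then finite dimensional, but they cannot be confined to polygons with short edges, since spatial and temporal energy may be large and cancel. We therefore cut the space of polygons where the temporal energy equals a constant $K$, and we treat the cut as an exit set. A point of the cut at which the action cannot be decreased in an outward direction solves a Lagrange multiplier problem. As $k\to\infty$, such points converge to closed geodesics of the metrics $g-\lambda\,\dd t^2$, $\lambda\ge0$. In this way the Palais--Smale condition is replaced by an a priori bound on \emph{true} closed geodesics of a one-parameter family of metrics, which is a question about an ordinary differential equation. The homology of the resulting pair is bounded below by that of $\Lambda S$ by means of two inclusions.

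Several ingredients come from earlier work. The linking between spatial and temporal directions was used for geodesics joining two points by Benci, Fortunato and Masiello \cite{BFM}, and a Morse complex for that problem is built in \cite{AM}. The use of a monotone family of problems is in the spirit of Struwe \cite{Str}. The iteration argument is that of Bott \cite{Bot} and Gromoll--Meyer \cite{GM2}, carried over to polygons.

The paper is organized as follows. Section~\ref{sec:prel} puts the metric in a normal form and collects facts on short geodesics. Section~\ref{sec:setup} contains the a priori bound and the construction of the exit set. In Section~\ref{sec:local} we study the local homology of a closed geodesic and of its iterates. The Morse inequalities and the two theorems are proved in Section~\ref{sec:morse}. Section~\ref{sec:final} discusses the hypotheses.

\section{Preliminaries}\label{sec:prel}

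\subsection{The two settings}
Put $n=\dim S$. We fix a Riemannian metric on $S$, and we write $|\cdot|$ and $\operatorname{dist}$ for the norm and the distance of the product metric on $S\times\R$. We treat two cases together.

\begin{itemize}
\item[(R)] $N=S\times[0,1]$, and $g=h_t-\beta\,\dd t^2$ on a neighborhood of $N$. Here $\beta$ is a positive function, the $h_t$ are Riemannian metrics on $S$, and $\partial_th_t$ is positive definite at $t=0$ and negative definite at $t=1$.
\item[(P)] $N=S\times\R$, and $g$ is the lift of a metric in $\cG$. In this case curves and polygons in $N$ are always considered modulo integer translations of $t$.
\end{itemize}

\begin{lem}\label{lem:normal}
The region between $S_-$ and $S_+$ in Theorem A is of type {\rm(R)}.
\end{lem}

\begin{proof}
By \cite{BS}, every smooth spacelike Cauchy surface is the zero set of a smooth time function with timelike gradient. Let $\tau_\pm$ be such functions for $S_\pm$. The region $N=\{\tau_-\ge0\ge\tau_+\}=J^+(S_-)\cap J^-(S_+)$ is compact, and $\tau_--\tau_+>0$ on it. The function $t=\tau_-/(\tau_--\tau_+)$ equals $0$ on $S_-$ and $1$ on $S_+$, and
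\[
\dd t=\frac{\tau_-\,\dd\tau_+-\tau_+\,\dd\tau_-}{(\tau_--\tau_+)^2}
\]
is timelike on $N$, being a nontrivial nonnegative combination of $\dd\tau_\pm$. The flow of $\nabla t/g(\nabla t,\nabla t)$ gives the orthogonal splitting. The second fundamental form of a slice is $\partial_th_t/(2\sqrt\beta)$.
\end{proof}

In both cases the slices are spacelike and $\partial_t$ is timelike. By compactness there is $C\ge1$ such that
\begin{equation}\label{eq:compare}
C^{-1}|\dot x|^2-C\,\dot t^2\ \le\ g(v,v)\ \le\ C|\dot x|^2-C^{-1}\dot t^2,\qquad v=(\dot x,\dot t)\in TN.
\end{equation}
For $\lambda\ge0$ we set
\[
g_\lambda=g-\lambda\,\dd t^2 .
\]
These are again Lorentzian metrics with spacelike slices and with $\partial_t$ timelike.

A \emph{closed geodesic} will be a nonconstant smooth geodesic $c:\R/\Z\to N$. The function $t\circ c$ has a critical point, so $c$ is spacelike. We denote its length by $\ell$, so that $\ell^2$ is the constant squared norm of $\dot c$. The iterates of $c$ are $c^m(s)=c(ms)$, and $c$ is \emph{prime} if it is not a proper iterate. Two branches of closed geodesics through one point are either transverse or parts of the same geodesic. Hence a prime closed geodesic has finitely many self-intersections, and its image determines it up to a shift and a reversal of the parameter.

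\subsection{Short geodesics}
Choose $\delta>0$ so small that the following hold. For $z\in N$, the map $\exp_z$ of $g$ is a diffeomorphism on the ball $|v|<2\delta$. Every $z'$ with $\operatorname{dist}(z,z')<\delta$ equals $\exp_zv$ for some $v$ in this ball. The geodesic $\exp_z(sv)$, $s\in[0,1]$, has $|\cdot|$-speed at most $2\operatorname{dist}(z,z')$. We call this geodesic the \emph{edge} from $z$ to $z'$, we denote its final velocity by $v'$, and we put $\Phi(z,z')=g(v,v)$. The function $\Phi$ is smooth and symmetric, and the first variation formula gives
\begin{equation}\label{eq:dPhi}
\dd\Phi(\zeta,\zeta')=2g(v',\zeta')-2g(v,\zeta).
\end{equation}
Write $z=(x,t)$ and $z'=(x',t')$, let $\rho$ be the distance from $x$ to $x'$, and let $\tau=t'-t$. Up to an error $O(\rho^2+\tau^2)$, the vector $v$ has spatial part of norm $\rho$ and temporal part $\tau$. So, after decreasing $\delta$ and increasing $C$, \eqref{eq:compare} gives
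\begin{equation}\label{eq:Phi}
C^{-1}\rho^2-C\tau^2\ \le\ \Phi(z,z')\ \le\ C\rho^2-C^{-1}\tau^2 .
\end{equation}

\begin{lem}\label{lem:convex}
In case {\rm(R)}, if $\delta$ is small enough, every edge with endpoints in $N$ lies in $N$. If such an edge is nonconstant and starts on $\partial N$, its initial velocity points strictly into $N$. In particular, closed geodesics in $N$ do not meet $\partial N$.
\end{lem}

\begin{proof}
For $w\neq0$ tangent to the slice $t=1$ we have $\Hess t(w,w)=-\partial_th_t(w,w)/(2\beta)>0$. Hence $\Hess e^{Lt}=Le^{Lt}(\Hess t+L\,\dd t^2)$ is positive definite near this slice when $L$ is large. For small $\delta$, the function $e^{Lt}$ is then strictly convex along every nonconstant edge that meets $\{t\ge1\}$. This gives the assertions at $t=1$. At $t=0$ one uses $e^{-Lt}$.
\end{proof}

\section{The variational setup}\label{sec:setup}

\subsection{An a priori bound}
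The only compactness property that we need is the following.

\begin{defin}
The metric $g$ is \emph{tame} if for every $b>0$ there is $K>0$ such that no metric $g_\lambda$, $\lambda\ge0$, has a closed geodesic $c$ in $N$ with
\begin{equation}\label{eq:tame}
\int_0^1g(\dot c,\dot c)\,\dd s\le b\qquad\text{and}\qquad\int_0^1\dot t^2\,\dd s=K .
\end{equation}
\end{defin}

If $c$ satisfies \eqref{eq:tame} and $\ell$ is its $g_\lambda$-length, then the first integral equals $\ell^2+\lambda K$. Therefore
\begin{equation}\label{eq:smalllambda}
\ell^2\le b\qquad\text{and}\qquad\lambda\le b/K .
\end{equation}

\begin{lem}\label{lem:tame}
In case {\rm(R)} the metric $g$ is tame. In case {\rm(P)} it is tame if $\partial_t$ is a conformal Killing field.
\end{lem}

\begin{proof}
We take $K\ge b$, so that only $\lambda\in[0,1]$ matters. Let $c$ be a closed geodesic of $g_\lambda$ with $\int g(\dot c,\dot c)\le b$. It suffices to bound $\dot t$ in terms of $b$. The constants below do not depend on $c$ or $\lambda$. Put $y=\ell^2+\dot t^2$. By \eqref{eq:compare} we have $|\dot c|^2\le C_1y$.

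In case (R), the geodesic equation gives $|\ddot t|\le C_2y$, and so $|\dot y|\le2C_2|\dot t|\,y$. Given $s$, let $s_0\le s$ be the last zero of $\dot t$. On $[s_0,s]$ the function $t$ is monotone with values in $[0,1]$, so $\int_{s_0}^s|\dot t|\le1$. Since $y(s_0)=\ell^2$, we obtain $y(s)\le e^{2C_2}\ell^2\le e^{2C_2}b$.

In case (P), let the Lie derivative of $g$ along $\partial_t$ be $2\phi g$. This is also the Lie derivative of $g_\lambda$. The function $J=g_\lambda(\dot c,\partial_t)$ then satisfies $\dot J=\phi\,g(\dot c,\dot c)$. As $g(\dot c,\dot c)=\ell^2+\lambda\dot t^2\ge0$, the total variation of $J$ is at most $b\max|\phi|$. At a zero of $\dot t$ we have $|J|\le C_3\sqrt b$, so $J$ is bounded in terms of $b$. Finally, $|\dot c|^2\le C_4(\ell^2+J^2)$ because $\partial_t$ is timelike.
\end{proof}

\subsection{Polygons}
Let $\mathcal P_k$ be the set of cyclic sequences $z=(z_i)_{i\in\Z/k}$ of points $z_i=(x_i,t_i)\in N$ with $\operatorname{dist}(z_i,z_{i+1})<\delta$. We write $v_i,v_i',\rho_i,\tau_i$ for the data of the edge from $z_i$ to $z_{i+1}$, and we set
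\[
F=F_k=k\sum_i\Phi(z_i,z_{i+1}),\qquad E=k\sum_i\rho_i^2,\qquad Q=k\sum_i\tau_i^2 .
\]
By \eqref{eq:dPhi} and \eqref{eq:Phi},
\begin{gather}
\dd F(\zeta)=2k\sum_ig(v'_{i-1}-v_i,\zeta_i),\label{eq:dF}\\
C^{-1}E-CQ\ \le\ F\ \le\ CE-C^{-1}Q .\label{eq:FEQ}
\end{gather}
Thus a critical point of $F$ is either a constant polygon or has the form $z_i=c(i/k)$ for a closed geodesic $c$ in $N$. In the second case $F(z)=\ell^2$.

Given $0<a<b$ and $K>0$, define
\[
\cX=\{F\le b,\ Q\le K\}\subset\mathcal P_k .
\]
On $\cX$ we have $E\le R:=C(b+CK)$. If $k>(R+K)/\delta^2$, the set of all sequences in $N$ with $E\le R$ and $Q\le K$ is a compact subset of $\mathcal P_k$, and so $\cX$ is compact. Let $\partial\cX$ be the set of $z\in\cX$ at which $Q=K$ or, in case (R), some $t_i$ equals $0$ or $1$. The exit set is
\[
\cY=\partial\cX\cup\{z\in\cX:F(z)\le a\}.
\]
A vector $V$ at $z\in\partial\cX$ is \emph{outward} if $\dd Q(V)>0$ in case $Q(z)=K$, if $\dd t_i(V)>0$ whenever $t_i=1$, and if $\dd t_i(V)<0$ whenever $t_i=0$. The last two conditions concern case (R) only.

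\begin{prop}\label{prop:exit}
Let $g$ be tame, and let $K$ correspond to $b$. If $k$ is large enough, then at every $z\in\partial\cX$ with $F(z)\ge a$ there is an outward vector $V$ with $\dd F(V)<0$.
\end{prop}

\begin{proof}
Suppose that there is no such vector at $z$. By separation of convex sets, there are numbers $\mu,\lambda,\mu_i\ge0$, not all zero, such that
\begin{equation}\label{eq:KKT}
\mu\,\dd F=\lambda\,\dd Q+\sum_{t_i=1}\mu_i\,\dd t_i-\sum_{t_i=0}\mu_i\,\dd t_i ,
\end{equation}
where $\lambda=0$ unless $Q(z)=K$, and where the sums are absent in case (P). The dilation $\sum_i(t_i-\frac12)\partial_{t_i}$ is outward, so $\mu\ne0$. We normalize $\mu=1$.

\emph{Step 1: no vertex lies on $\partial N$.} Suppose that $t_i=1$ in case (R). Then
\[
\frac{\partial Q}{\partial t_i}=2k(\tau_{i-1}-\tau_i)\ge0,\qquad
\frac{\partial F}{\partial t_i}=-2k\beta\,\big(\dd t(v'_{i-1})-\dd t(v_i)\big).
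\]
By Lemma~\ref{lem:convex}, $\partial F/\partial t_i<0$ unless both edges at $z_i$ are constant. But \eqref{eq:KKT} gives $\partial F/\partial t_i\ge0$. So both edges are constant, and the same argument applies to the neighboring vertices. Hence $z$ is constant, contrary to $F(z)\ge a$. The case $t_i=0$ is symmetric.

We are left with $Q(z)=K$ and $\dd F=\lambda\,\dd Q$. Assume that such polygons exist for arbitrarily large $k$. We shall pass to the limit and contradict tameness. Below, ``bounded'' means bounded independently of $k$.

\emph{Step 2: the momentum is bounded.} Let $c:\R/\Z\to N$ be the broken geodesic that runs through the $i$-th edge on the cell $[i/k,(i+1)/k]$. Let $\sigma$ be the step function equal to $k\tau_i$ on this cell, which is the mean value of $\dot t$ there. Then
\[
\int g(\dot c,\dot c)=F(z),\qquad\int|\dot c|^2\le4(R+K),\qquad\int\sigma=0,\qquad\int\sigma^2=K .
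\]
By \eqref{eq:dF}, the equation $\dd F=\lambda\,\dd Q$ says exactly that the covector field
\[
p=g(\dot c,\cdot)-\lambda\sigma\,\dd t
\]
is continuous along $c$. Inside a cell $\sigma$ is constant and $c$ is a geodesic. So, in coordinates made of a chart of $S$ and the function $t$,
\begin{equation}\label{eq:pdot}
\dot p_\alpha=\tfrac12(\partial_\alpha g)(\dot c,\dot c).
\end{equation}
Since $\dd t$ is parallel for the product metric, the covariant derivative of $p$ for that metric has norm at most $C_5|\dot c|^2$, with $C_5$ independent of $\lambda$. Hence $|p|_{TS}|$ and $p(\partial_t)$ have bounded total variation. The first of these functions is bounded in $L^2$. The second has bounded mean, because $\int p(\partial_t)=\int g(\dot c,\partial_t)$. Therefore $p$ is uniformly bounded. It follows that $\lambda\sigma=g(\dot c,\partial_t)-p(\partial_t)$ is bounded in $L^2$. As $\int\sigma^2=K$, the multiplier $\lambda$ is bounded.

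\emph{Step 3: the limit.} We have
\begin{equation}\label{eq:cdot}
g_\lambda(\dot c,\cdot)=p+\lambda(\sigma-\dot t)\,\dd t ,
\end{equation}
and on each cell $|\sigma-\dot t|\le\int_{\rm cell}|\ddot t|\le C_6\int_{\rm cell}|\dot c|^2$. This quantity is bounded, so $\dot c$ is uniformly bounded by \eqref{eq:cdot}. Then $\sigma-\dot t=O(1/k)$, and the curves $(c,p)$ are uniformly Lipschitz. Along a subsequence, $\lambda$ converges to some $\lambda_*\ge0$ and $(c,p)$ converges uniformly. By \eqref{eq:cdot}, $\dot c$ converges uniformly as well. The limit satisfies $p=g_{\lambda_*}(\dot c,\cdot)$ and \eqref{eq:pdot}. Since $\partial_\alpha g=\partial_\alpha g_{\lambda_*}$, these are the geodesic equations of $g_{\lambda_*}$. The limit is thus a closed geodesic of $g_{\lambda_*}$ in $N$ satisfying \eqref{eq:tame}, which is a contradiction.
\end{proof}

\section{Local homology and iteration}\label{sec:local}

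Homology has coefficients in a fixed field $\Bbbk$, and $f^\kappa$ denotes the sublevel $\{f\le\kappa\}$. The \emph{local homology} of a smooth function $f$ at an isolated critical point $z$ of a finite dimensional manifold is $H_*(f^\kappa,f^\kappa\setminus\{z\})$, where $\kappa=f(z)$. We use two standard facts (\cite{GM1}, \cite[Ch.~I]{Cha}).

\begin{itemize}
\item[(L1)] Local homology is finite dimensional. It vanishes in degrees below the index and in degrees above the index plus the nullity.
\item[(L2)] Suppose that $\partial_wf(y,0)=0$ for all $y$, and that $\partial_w^2f(0,0)$ is nondegenerate of index $\iota$. Then the local homology of $f(y,w)$ at the origin is that of $f(\cdot,0)$, shifted up by $\iota$.
\end{itemize}

\subsection{The local homology of a closed geodesic}
Let $c$ be a closed geodesic. We call $k$ \emph{admissible} for $c$ if $|\dot c|<k\delta$ everywhere. Then every arc of $c$ of parameter length at most $1/k$ is an edge, up to affine reparametrization. The polygons $(c(s+i/k))_i$, $s\in\R$, form an embedded circle $\cO$ of critical points of $F_k$, at the level $\kappa=\ell^2$. By linearizing \eqref{eq:dF}, one sees that the kernel of the Hessian at a point of $\cO$ is the space of periodic Jacobi fields, evaluated at the vertices. We say that $c$ is \emph{isolated} if the only closed geodesics $C^1$-close to $c$ are its parameter shifts.

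Shifts of the parameter do not act on polygons. The following vector field replaces them.

\begin{lem}\label{lem:slice}
Let $c$ be isolated, and let $\Sigma\subset\mathcal P_k$ be a hypersurface transverse to $\cO$ at a point $z$. Then $z$ is an isolated critical point of $F_k|_\Sigma$, and the germ of $F_k|_\Sigma$ at $z$ does not depend on $z$ and $\Sigma$, up to diffeomorphism. If $L_*$ is its local homology, then
\[
\dim H_j(F_k^\kappa,F_k^\kappa\setminus\cO)\le2\dim L_j+2\dim L_{j-1}.
\]
\end{lem}

\begin{proof}
Let $\zeta$ be the vector field on $\mathcal P_k$ with components $\zeta_i=v'_{i-1}+v_i$. By \eqref{eq:dF},
\[
\dd F_k(\zeta)=2k\sum_i\big(\Phi(z_{i-1},z_i)-\Phi(z_i,z_{i+1})\big)=0 .
\]
Along $\cO$ the field $\zeta$ is nonzero and tangent to $\cO$. So $\cO$ is a periodic orbit of a flow that preserves $F_k$, and the first two assertions follow.

By excision, for an open set $U$ the group $H_*(U\cap F_k^\kappa,(U\cap F_k^\kappa)\setminus\cO)$ depends only on $U\cap\cO$. If $U\cap\cO$ is an arc whose closure is not all of $\cO$, we may take $U$ to be a flow box, and the group is $L_*$. Cover $\cO$ by two such arcs that meet in two arcs. The Mayer--Vietoris sequence gives the inequality.
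\end{proof}

\begin{lem}\label{lem:refine}
The groups $C_j(c):=L_{j+k}$, $j\in\Z$, do not depend on the admissible integer $k$.
\end{lem}

\begin{proof}
Two admissible integers have a common multiple, so it suffices to compare $k$ with $qk$. Let $\psi$ be a function near $c(0)$ with $\psi(c(0))=0$ and $\dd\psi(\dot c(0))\ne0$. In both spaces of polygons we use the transversal $\{\psi(z_0)=0\}$. Describe a $qk$-gon near $c$ by the $k$-gon $y=(z_0,z_q,z_{2q},\dots)$, together with the displacements $w$ of the other vertices from the points that divide the edges of $y$ into $q$ equal parts. Then $\partial_wF_{qk}(y,0)=0$ and $F_{qk}(y,0)=F_k(y)$.

The Hessian in $w$ has one block for each edge of $y$. The kernel of a block consists of the Jacobi fields along the edge that vanish at both ends, so it is zero. This remains true while the edge is shrunk to its initial point. In the limit the block is a positive multiple of
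\[
\sum_{l=0}^{q-1}g(\eta_{l+1}-\eta_l,\eta_{l+1}-\eta_l),\qquad\eta_0=\eta_q=0 .
\]
This form has index $q-1$, because $g$ has index one. The total index in $w$ is therefore $qk-k$, and (L2) applies.
\end{proof}

\subsection{Iterates}
\begin{prop}\label{prop:iter}
Assume that all iterates of the closed geodesic $c$ are isolated. Then there are $\alpha\in\R$ and $B>0$ such that, for every $m\ge1$,
\[
\sum_j\dim C_j(c^m)\le B,\qquad\text{and}\qquad C_j(c^m)=0\ \text{ if }\ |j-m\alpha|>B .
\]
\end{prop}

\begin{proof}
Fix $k$ admissible for $c$. Then $mk$ is admissible for $c^m$, and the polygon of $c^m$ is the $m$-fold repetition of the polygon of $c$. Let $P$ be the operator of translation by one period on the $(2n+2)$-dimensional space of Jacobi fields along $c$.

\emph{Degrees.} For $\omega$ on the unit circle, let $H(\omega)$ be the Hermitian form induced by the Hessian of $F_k$ on the sequences of complexified tangent vectors with $\eta_{i+k}=\omega\eta_i$. It is a continuous family of forms on a space of dimension $k(n+1)$, and its kernel is isomorphic to $\ker(P-\omega)$. So the index of $H(\omega)$ is bounded, and it is locally constant off at most $2n+2$ points. Up to a positive factor, the complexified Hessian of $F_{mk}$ at $c^m$ is the orthogonal sum of the $H(\omega)$ with $\omega^m=1$. Its index is therefore $mA+O(1)$, where $A$ is the mean value of the index of $H(\omega)$. Its nullity is at most $2n+2$. The tangent of the critical circle lies in the kernel, so restriction to a transversal does not change the index. By (L1), the assertion on degrees holds with $\alpha=A-k$.

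\emph{Dimensions.} Let $D$ be the least common multiple of the orders of the roots of unity in the spectrum of $P$. Put $m'=\gcd(m,D)$ and $q=m/m'$. Then $\ker(P^m-1)=\ker(P^{m'}-1)$. With $\psi$ as in the previous proof, we use the transversals
\[
\Sigma_m=\Big\{\sum_{l=0}^{m-1}\psi(z_{lk})=0\Big\}.
\]
Choose charts at the points $c(i/k)$, periodic in $i$, with $\psi$ as one of the coordinates at $c(0)$. In these charts $\Sigma_m$ is a linear subspace. The shift of indices by $m'k$ generates a linear action of $\Z/q$ on it, which preserves $F_{mk}$. Write $\Sigma_m=V_0\oplus V_1$, where $V_0$ is the fixed subspace and $V_1$ is its invariant complement. The space $V_0$ consists of the $q$-fold repetitions of polygons in $\Sigma_{m'}$, and on it $F_{mk}=q^2F_{m'k}$.

By invariance, $\dd F_{mk}$ annihilates $V_1$ at the points of $V_0$. In particular $V_0$ and $V_1$ are orthogonal for the Hessian. The kernel of the Hessian on $\Sigma_m$ lies in $V_0$, by the choice of $m'$, so the Hessian is nondegenerate on $V_1$. By (L2), $C_*(c^m)$ is a shift of $C_*(c^{m'})$. Since $m'$ takes finitely many values, (L1) gives the uniform bound.
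\end{proof}

\section{Morse theory for the action functional}\label{sec:morse}

\subsection{The Morse inequalities}
We identify $S$ with the set of constant loops in $\Lambda S$.

\begin{prop}\label{prop:morse}
Assume that $g$ is tame and has only finitely many geometrically distinct closed geodesics in $N$. Let $\Lambda'$ be a union of components of $\Lambda S$. Then, for every $d$,
\[
\dim H_d(\Lambda',\Lambda'\cap S)\ \le\ 2\sum_c\big(\dim C_d(c)+\dim C_{d-1}(c)\big).
\]
The sum runs over all closed geodesics in $N$, prime or not and taken up to parameter shifts, whose projection to $S$ lies in $\Lambda'$.
\end{prop}

\begin{proof}
All the spaces below split according to the free homotopy class of the spatial part, so we write the proof for $\Lambda'=\Lambda S$. Up to shifts there are finitely many closed geodesics of bounded length, and hence all closed geodesics are isolated.

Let $W\subset H_d(\Lambda S,S)$ be a finite dimensional subspace. Choose $r$ such that $W$ is represented by relative cycles of loops with $\int|\dot x|^2\le r$. Choose $\varepsilon>0$ such that the set $\Lambda^{<\varepsilon}$ of loops with $\int|\dot x|^2<\varepsilon$ deformation retracts onto $S$. Then choose
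\[
0<a<\varepsilon/C,\qquad b>\max(a,Cr),
\]
so that neither $a$ nor $b$ is the squared length of a closed geodesic. Let $K$ correspond to $b$. Finally, take $k$ so large that Proposition~\ref{prop:exit} holds, that $k$ is admissible for all closed geodesics with $\ell^2\le b$, and that $\sqrt{R/k}$ is smaller than the injectivity radius of $S$. We estimate $H_{d+k}(\cX,\cY)$ from both sides.

\emph{The lower bound.} For $u\le R$, let $B_u=\{x\in S^k:E(x)\le u\}$. Joining consecutive vertices by minimal geodesics identifies $B_u$ with a deformation retract of $\{\int|\dot x|^2\le u\}\subset\Lambda S$; see \cite[\S16]{Mil} and \cite{Kli}. So there is a subspace $W'\subset H_d(B_r,S)$ that maps isomorphically onto $W$. Let $U=\{x\in B_R:E(x)<\varepsilon\}$, and let
\[
T=\{t\in[0,1]^k:Q\le K\}\ \text{ in case (R)},\qquad T=\{t\in\R^k:Q\le K\}/\Z\ \text{ in case (P)}.
\]
In case (R), $T$ is a compact convex body. In case (P), it is the product of a circle and a $(k-1)$-ball. In both cases $t^o=(\frac12,\dots,\frac12)$ is an interior point, and the fundamental class $[T]\in H_k(T,\partial T)$ maps to a generator of $H_k(T,T\setminus\{t^o\})$.

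We claim that there are inclusions of pairs
\[
(B_r,S)\times(T,\partial T)\ \subset\ (\cX,\cY)\ \subset\ (B_R,U)\times(T,T\setminus\{t^o\}).
\]
Indeed, by \eqref{eq:FEQ} we have $F\le Cr\le b$ on $B_r\times T$, and $F\le0$ on $S\times T$. This gives the first inclusion. For the second, let $z\in\cY$ have temporal part $t^o$. Then $z\notin\partial\cX$, so $F(z)\le a$. Since $Q(z)=0$, \eqref{eq:FEQ} gives $E(z)\le Ca<\varepsilon$.

The map $W'\to H_d(B_R,U)$ is injective, because its composition with $H_d(B_R,U)\to H_d(\Lambda S,\Lambda^{<\varepsilon})\cong H_d(\Lambda S,S)$ is injective. By the K\"unneth formula, the composite of the two inclusions is injective on $W'\times[T]$. Hence
\begin{equation}\label{eq:lower}
\dim H_{d+k}(\cX,\cY)\ge\dim W .
\end{equation}

\emph{The upper bound.} Let $Z=\{z\in\cX:F(z)\ge a\}$. By Proposition~\ref{prop:exit} and the choice of $a$ and $b$, the critical points of $F$ in $Z$ form finitely many circles, which avoid $\cY$ and the level $b$. By a partition of unity we construct a vector field $V$ near $Z$ with the following properties:
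\begin{itemize}
\item[(i)] $\dd F(V)<0$ on $Z$, away from the critical circles;
\item[(ii)] $V$ is outward along $Z\cap\partial\cX$;
\item[(iii)] near each critical circle, $V$ is minus the gradient of $F$ along the fibers of a tubular neighborhood.
\end{itemize}
Conditions (i) and (ii) are open and convex, and they are compatible by Proposition~\ref{prop:exit}. Conditions (i) and (iii) are compatible by Lemma~\ref{lem:slice}, since the center is the only critical point of $F$ on a small fiber.

We stop each trajectory of $V$ when it reaches $\cY$. By (i) and (ii), trajectories leave $Z$ only through $\cY$, and they do so transversally. So the stopped flow is a continuous deformation of $\cX$ that fixes $\cY$ and does not increase $F$. By compactness and (iii), a trajectory that never reaches $\cY$ converges to a single critical point. The usual deformation arguments \cite[Ch.~I, \S\S3--4]{Cha} thus apply to the sets $\cY^\kappa=\cY\cup(\cX\cap F^\kappa)$. Their homotopy type does not change on an interval without critical values. At a critical value $\kappa$, for small $\eta>0$,
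\[
H_*(\cY^{\kappa+\eta},\cY^{\kappa-\eta})\cong\bigoplus_{\cO}H_*(F^\kappa,F^\kappa\setminus\cO),
\]
where $\cO$ runs over the critical circles in $\cX$ at that level. Now $\cY^a=\cY$ and $\cY^b=\cX$. By subadditivity of Betti numbers and Lemmas~\ref{lem:slice} and \ref{lem:refine},
\[
\dim H_{d+k}(\cX,\cY)\le2\sum_c\big(\dim C_d(c)+\dim C_{d-1}(c)\big).
\]
Together with \eqref{eq:lower}, this proves the proposition, because $W$ was arbitrary.
\end{proof}

\begin{prop}\label{prop:main}
If $g$ is tame, then $N$ contains a closed geodesic. If moreover $S$ is rich, then $N$ contains infinitely many geometrically distinct closed geodesics.
\end{prop}

\begin{proof}
Suppose that there is no closed geodesic. By Proposition~\ref{prop:morse}, $H_*(\Lambda S,S;\Bbbk)=0$ for every field. In degree zero this says that $S$ is simply connected. Let $j\ge2$ be the least integer with $\pi_j(S)\ne0$. By the Hurewicz theorem, $H_{j-1}(\Lambda S,S;\Z)\cong\pi_j(S)$. This group is nonzero and finitely generated, which is a contradiction.

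Now suppose that there are finitely many geometrically distinct closed geodesics. This property and tameness both pass to the cover of $N$ defined by a finite cover of $S$. It therefore suffices to show that $S$ itself satisfies neither (a) nor (b). Up to shifts, every closed geodesic is an iterate of one of finitely many prime ones $c_1,\dots,c_r$, where both orientations are listed.

Apply Proposition~\ref{prop:morse} with $d=0$ to a component of noncontractible loops. It shows that every nontrivial conjugacy class of $\pi_1(S)$ is represented by some $c_i^m$. So (b) fails.

Let $\alpha_i$ and $B_i$ be the constants of Proposition~\ref{prop:iter} for $c_i$. The iterate $c_i^m$ contributes to the sum in degree $d$ only if $|d-m\alpha_i|\le B_i+1$. If $\alpha_i=0$, this does not happen for $d>B_i+1$. If $\alpha_i\ne0$, it happens for at most $1+2(B_i+1)/|\alpha_i|$ values of $m$, and each of them contributes at most $2B_i$. Hence $\dim H_d(\Lambda S,S)$ is bounded for large $d$. Since $H_d(\Lambda S)\cong H_d(\Lambda S,S)$ for $d>n+1$, condition (a) fails too.
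\end{proof}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem A]
By Lemmas~\ref{lem:normal} and \ref{lem:tame}, the region between $S_-$ and $S_+$ is of type (R) and the metric is tame. Proposition~\ref{prop:main} gives the first and the last assertion.

Let $\Lambda'$ be a component of noncontractible loops, and suppose that no closed geodesic projects into it. The proof of Proposition~\ref{prop:morse}, restricted to this component, uses finiteness only for the geodesics that project into $\Lambda'$. It gives $H_0(\Lambda')=0$, which is absurd.
\end{proof}

The closed geodesics of case (P) are the closed geodesics of $S\times\R/\Z$ with winding number zero around the second factor. Only these are considered in the rest of this subsection. Such a geodesic $c$ is \emph{nondegenerate} if its periodic Jacobi fields are the constant multiples of $\dot c$. The next lemma is a simple instance of the perturbations used for bumpy metric theorems; compare \cite{BJP}.

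\begin{lem}\label{lem:perturb}
Let $c$ be a prime closed geodesic of $g\in\cG$. Then $c$ is a nondegenerate closed geodesic of metrics arbitrarily $C^\infty$-close to $g$.
\end{lem}

\begin{proof}
Choose a chart that meets the image of $c$ in one embedded arc, given by the equations $y=0$. Let $\varphi=\chi|y|^2$, where $\chi\ge0$ is a cutoff supported in the chart and positive at some point of the arc. As $\varphi$ and $\dd\varphi$ vanish along $c$, this curve is a geodesic of $(1+\epsilon\varphi)g$. Its index form changes by a positive multiple of $\epsilon\int\Hess\varphi(V,V)\,\dd s$. This form is nonnegative and has $\dot c$ in its kernel. If it vanishes on a periodic Jacobi field $V$, then $V$ is tangent to $c$ along an arc, and so $V$ is a constant multiple of $\dot c$. Thus, modulo $\dot c$, the perturbation is definite on the kernel of the index form. Since the index form is Fredholm, its kernel is spanned by $\dot c$ for all small $\epsilon>0$.
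\end{proof}

\begin{proof}[Proof of Theorem B]
Part (2) follows from Lemma~\ref{lem:tame} and Proposition~\ref{prop:main}.

For part (1), let $\cG_j\subset\cG$ be the set of metrics with at least $j$ geometrically distinct nondegenerate prime closed geodesics. It is open, by the implicit function theorem applied on a transversal as in Lemma~\ref{lem:slice}. We show that $\cG_1$ is dense, and that every $\cG_j$ is dense if $S$ is rich. The set $\bigcap_j\cG_j$ is then residual.

Suppose that $\cG_j$ misses a nonempty open set $\mathcal U$. Choose $g\in\mathcal U$ with the largest number $r<j$ of geometrically distinct nondegenerate prime closed geodesics. For $g'$ in a neighborhood $\mathcal U'\subset\mathcal U$ of $g$, these continue to distinct nondegenerate prime closed geodesics $c_1(g'),\dots,c_r(g')$, which depend continuously on $g'$. No $g'\in\mathcal U'$ has any other prime closed geodesic. Otherwise Lemma~\ref{lem:perturb} would give a metric in $\mathcal U'$ with $r+1$ nondegenerate ones.

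Choose $\lambda_0>0$ such that $g_\lambda\in\mathcal U'$ for $0\le\lambda\le\lambda_0$. Up to shifts and reversal, the closed geodesics of these metrics are the iterates of the $c_i(g_\lambda)$. The ratio $\ell^{-2}\int\dot t^2$ is unchanged by iteration, so on all these geodesics it is bounded by a constant $A$. By \eqref{eq:smalllambda}, any $K>\max(Ab,\,b/\lambda_0)$ excludes \eqref{eq:tame}. Hence $g$ is tame. It has exactly $r$ geometrically distinct closed geodesics, so Proposition~\ref{prop:main} shows that $r\ge1$ and that $S$ is not rich. This is a contradiction if $j=1$ or if $S$ is rich.
\end{proof}

\subsection{Rich manifolds}
\begin{lem}\label{lem:rich}
A closed connected manifold $S$ is rich in each of the following cases:
\begin{enumerate}
\item $\pi_1(S)$ is finite, and the rational cohomology algebra of the universal cover is not generated by one element;
\item some finite cover has first Betti number at least two;
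\item $\dim S\in\{2,3\}$ and $\pi_1(S)$ is infinite.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1), condition (a) holds for the universal cover by \cite{VS}. In case (2), condition (b) holds because $\Z^2$ is not a finite union of cyclic subgroups. Surfaces with infinite fundamental group fall under (2).

By geometrization and the work of Agol and Wise (see \cite{AFW}), a closed three-manifold with infinite fundamental group either falls under (2), or is finitely covered by $S^2\times S^1$, or is finitely covered by a torus bundle with hyperbolic monodromy $A\in\mathrm{SL}_2(\Z)$. The loop space of $S^2\times S^1$ has infinitely many components, each homotopy equivalent to $\Lambda S^2\times S^1$, so (a) holds for $\Bbbk=\Z/2$. For the torus bundle, a cyclic subgroup of $\Z^2\rtimes_A\Z$ that meets $\Z^2$ nontrivially is contained in $\Z^2$. If (b) failed, the primitive vectors of $\Z^2$ would form finitely many $A$-orbits. This is impossible, because the $A$-invariant quadratic form $\det(v,Av)$ is unbounded on them.
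\end{proof}

Thus, in spacetime dimension four, Theorems A and B give infinitely many closed geodesics unless the Cauchy surface is a spherical space form.

\section{Final remarks}\label{sec:final}

\begin{rem}
The change from expansion to contraction cannot be omitted from Theorem A. If $g=h_t-\beta\,\dd t^2$ and all slices are expanding, then $\ddot t<0$ at every critical point of $t$ along a nonconstant geodesic. So $t$ has no minimum along such a geodesic, and none is closed, whatever the topology of $S$. The opposite order, contraction followed by expansion, is not covered by our proof, because Lemma~\ref{lem:convex} fails.
\end{rem}

\begin{rem}
The proof of Theorem A uses only the compact region $N$. Its conclusions hold in any Lorentzian manifold that contains a region of type (R), for example a compact one, and they persist under $C^1$-small perturbations of the metric. Theorem A does not contain the theorem of \cite{BMP}, where geodesics are counted modulo the Killing flow. In fact the two classes of spacetimes are disjoint: in the stationary case a closed geodesic can be translated in time until it touches $S_+$ from the past, which strict convexity forbids.
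\end{rem}

\begin{rem}\label{thm:open}\label{rem:open}
Two questions are left open. The first is whether Theorem A gives infinitely many closed geodesics for every $S$, in particular for spheres. The Riemannian proofs in \cite{OAI,CDZ} depend on a uniform filling estimate derived from loop products, and we have no substitute for it here. The second is whether Theorem B(1) holds for every metric in $\cG$. By the proof of Lemma~\ref{lem:tame}, a metric in $\cG$ can fail to be tame only if the metrics $g_\lambda$, $0\le\lambda\le1$, have closed geodesics of bounded length along which the oscillation of $t$ is unbounded.
\end{rem}

\end{document}
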